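\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\renewcommand{\k}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ch}{\mathcal H}
\newcommand{\oq}{\mathcal O_q}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{\bf Column operations and prime ideals\\ in the quantum grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Launois, Lenagan and Rigal showed that, when $q$ is not a root of unity, the torus-invariant primes of the quantum grassmannian, apart from the irrelevant ideal, are parametrised by Cauchon diagrams. They also showed that all primes are completely prime and that the algebra is normally separated and catenary. We give a direct proof of these results over any field. Each invariant prime is built by a sequence of operations on two adjacent columns, one operation for each box of the diagram.
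\end{abstract}

\section*{Introduction}

Fix a field $\k$, an element $q\in\k^*$ that is not a root of unity, and integers $1\le m\le n$. The quantum grassmannian $\oq(G_{m,n}(\k))$ is generated by the maximal minors of an $m\times n$ quantum matrix, and the torus $\ch=(\k^*)^n$ acts on it by rescaling columns. Its prime spectrum was described by Launois, Lenagan and Rigal \cite{LLR}. The primes other than the irrelevant ideal fall into cells, indexed by the Young diagrams inside an $m\times(n-m)$ rectangle, and the $\ch$-primes in a cell correspond bijectively to the Cauchon diagrams on its Young diagram. Moreover, every prime is completely prime, and the algebra is normally separated and catenary. We reprove all of these statements under the same hypotheses, in Theorems~\ref{cells}, \ref{main}, \ref{complete} and \ref{catenary}.

The proof in \cite{LLR} uses the quantum straightening law and the theory of quantum Schubert varieties \cite{LR1,LR2} to identify each quantum Schubert cell with a subalgebra of quantum matrices. It then applies the theory of CGL extensions, Cauchon's deleting derivations algorithm \cite{C1}, his results on quantum matrices \cite{C2}, and a recurrence of Williams \cite{W}. Yakimov \cite{Y} later classified the $\ch$-primes of all quantum partial flag varieties by representation-theoretic methods. Goodearl and Launois \cite{GLa} proved normal separation for all CGL extensions, and Launois, Lenagan and Nolan \cite{LLN} built on \cite{LLR} to find the minors in each $\ch$-prime.

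None of this theory is used below. We work in the grassmannian itself, starting from three standard identities between quantum minors. A white box of a Cauchon diagram adds a multiple of a column to its left neighbour, and a black box interchanges two adjacent columns. These moves produce a homomorphism from the grassmannian to a quantum torus, whose kernel is the required $\ch$-prime. To see that every $\ch$-prime arises, we undo the last move. This is governed by a ratio $w$ of two minors. If $w$ is invertible, then conjugation by $w$, corrected by an element of $\ch$, defines a grading, and passing to degree zero undoes a white move. If it is not, then a Pl\"ucker relation shows that a black move can be undone.

Several ideas are borrowed. The cells, and the induction on a corner box, come from \cite{LLR}. The moves are quantum versions of the bridge construction of positroid cells; see \cite{Lam,Kar}. Lemma~\ref{undo} is a form of a single deleting derivation step \cite{C1}, obtained here without the $q$-exponential series. Embeddings in quantum tori appear for quantum matrices in \cite{C2,Cas}. Section~5 uses Postnikov's Grassmann necklaces \cite{P}. These were attached to $\ch$-primes in \cite{LLN}, and the underlying cyclic orders on quantum minors were studied in \cite{LRu}.

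\section{Basic definitions}

The algebra $\oq(M_{m,n}(\k))$ has generators $x_{rj}$, for $1\le r\le m$ and $1\le j\le n$. Each $2\times2$ submatrix $(g_{\alpha\beta})$ of $(x_{rj})$ satisfies
\[
g_{12}g_{21}=g_{21}g_{12},\qquad g_{11}g_{22}-g_{22}g_{11}=(q-q^{-1})g_{12}g_{21},
\]
and $xx'=qx'x$ whenever $x$ precedes $x'$ in a row or a column. Let $\Pi$ be the set of $m$-element subsets of $\{1,\dots,n\}$. For $J=\{j_1<\dots<j_m\}$ put
\[
[J]=\sum_{\sigma\in S_m}(-q)^{\ell(\sigma)}x_{\sigma(1)j_1}\cdots x_{\sigma(m)j_m}.
\]
These minors generate $A=\oq(G_{m,n}(\k))$, which is a noetherian domain \cite[Theorem~1.4]{KLR}. The ideal $A_+$ that they generate is the \emph{irrelevant ideal}. We order $\Pi$ by comparing increasing lists entry by entry, and we write $J-j+l$ for $(J\setminus\{j\})\cup\{l\}$.

The algebra $A$ is $\Z^n$-graded, with $[J]$ of \emph{weight} $e_J=\sum_{j\in J}e_j$. The words \emph{graded} and \emph{homogeneous} refer to this grading unless we say otherwise. For a weight $\mu$ we put $\mu(S)=\sum_{j\in S}\mu_j$. The weight spaces are the $\ch$-eigenspaces, since $\k$ is infinite, so the $\ch$-primes are the graded prime ideals.

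The three identities that we need hold for every $q\ne0$.
\begin{itemize}
\item[(I1)] If $I=\{1,\dots,m\}$, then $[I][J]=q^{|J\setminus I|}[J][I]$ for all $J$ \cite[Corollary~1.2]{KLR}.

\item[(I2)] (Pl\"ucker relations \cite[Theorem~2.5]{KLR}.) If $j\in J\setminus K$, then
\[
[J][K]\in\sum_{l\in K\setminus J}\k\,[J-j+l][K-l+j],\qquad
[K][J]\in\sum_{l\in K\setminus J}\k\,[K-l+j][J-j+l].
\]

\item[(I3)] (Cauchy--Binet formula \cite[(1.9)]{NYM}.) The coaction $x_{rj}\mapsto\sum_l x_{rl}\otimes x_{lj}$ of $\oq(M_n(\k))$ sends $[J]$ to $\sum_K[K]\otimes[K|J]$, where $[K|J]$ is the quantum minor on rows $K$ and columns $J$.
\end{itemize}

We also use some textbook ring theory \cite{BG,GW}. Primeness of a graded ideal can be tested on graded ideals, and the largest graded ideal inside a prime is prime. A prime noetherian ring $R$ has a simple artinian ring of fractions $Q$. Every nonzero ideal of $R$ contains a regular element, and every ring between $R$ and $Q$ is prime. In a graded noetherian domain the nonzero homogeneous elements form an Ore set, and we call the localisation the \emph{ring of homogeneous fractions}. Extension and contraction match the primes of an Ore localisation of a noetherian ring with the primes that miss the Ore set.

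The \emph{support} of an ideal $P$ of $A$ is $M(P)=\{J\in\Pi:[J]\notin P\}$. An index $j$ is a \emph{loop} of $M(P)$ if it lies in no member, and a \emph{coloop} if it lies in every member.

\section{Column operations}

Fix $i$ with $1\le i<n$. Let $J^*$ be the image of $J$ under the transposition of $i$ and $i+1$. Put $h(\mu)=\mu_i-\mu_{i+1}$, and write $h(J)=h(e_J)$ and $h(u)=h(\mu)$ for $u$ of weight $\mu$. Thus $h(J)=1$ means that $i\in J$ and $i+1\notin J$. In that case $J^*$ covers $J$ in $\Pi$. Comparing entries shows that, when $h(I)=h(J)=1$,
\begin{equation}\label{order}
J<I\ \Longrightarrow\ J^*<I^*,\qquad\qquad J\not\ge I\ \Longrightarrow\ J^*\not\ge I.
\end{equation}

\begin{lemma}\label{moves}
Let $\phi:A\to B$ be a homomorphism of graded algebras.

\emph{(a) The white move.} Form the skew Laurent extension $B[t^{\pm1}]$ in which $ut=q^{h(u)}tu$ for homogeneous $u\in B$, and give $t$ weight $e_i-e_{i+1}$. There is a graded homomorphism $\phi^\circ:A\to B[t^{\pm1}]$ with
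\[
\phi^\circ[J]=\phi[J]+t\,\phi[J^*]\ \text{ if }h(J)=1,\qquad \phi^\circ[J]=\phi[J]\ \text{ otherwise.}
\]

\emph{(b) The black move.} Suppose that $\phi$ kills all $[J]$ with $h(J)=1$, or all $[J]$ with $h(J)=-1$. There is a homomorphism $\phi^\bullet:A\to B$ with $\phi^\bullet[J]=\phi[J^*]$. It is graded once entries $i$ and $i+1$ of the weights of $B$ are interchanged.
\end{lemma}

\begin{proof}
Specialise the $n\times n$ matrix in (I3) to the identity matrix with a $2\times2$ quantum matrix $(g_{\alpha\beta})$ inserted in rows and columns $i,i+1$. We obtain a homomorphism $A\to B\otimes\oq(M_2(\k))$ such that, for $h(J)=1$,
\[
[J]\mapsto\phi[J]\otimes g_{11}+\phi[J^*]\otimes g_{21},\qquad
[J^*]\mapsto\phi[J]\otimes g_{12}+\phi[J^*]\otimes g_{22}.
\]
If $h(K)=0$, then $[K]$ goes to $\phi[K]\otimes\delta$ or $\phi[K]\otimes1$ according as $i\in K$ or not. Here $\delta=g_{11}g_{22}-qg_{12}g_{21}$ is the central quantum determinant.

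(a) Set $g_{12}=0$, so that $g_{11}$ and $g_{22}$ commute, and invert these two elements. Identify $u\in B$ of weight $\mu$ with $u\otimes g_{11}^{\mu_i}g_{22}^{\mu_{i+1}}$, and put $t=1\otimes g_{21}g_{22}^{-1}$. These elements generate a copy of $B[t]$, and the formulae above become those for $\phi^\circ$.

(b) If $\phi$ kills the minors with $h=-1$, then only $g_{11},g_{12},\delta$ occur on the right. Considering degrees in $g_{22}$ shows that they generate a polynomial ring in $\delta$ over a quantum plane. Apply its character $(g_{11},g_{12},\delta)\mapsto(0,1,1)$. In the other case use $(g_{21},g_{22},\delta)\mapsto(1,0,1)$ in the same way.
\end{proof}

Apply the white move to the identity map of $A$, and write the image of $u$ as $u+t\,\partial u+t^2(\cdots)$. The linear map $\partial:A\to A$ lowers weights by $e_i-e_{i+1}$ and satisfies
\begin{equation}\label{leibniz}
\partial(uv)=(\partial u)v+q^{h(u)}u\,\partial v,\qquad
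\partial[J]=\begin{cases}[J^*]&\text{if }h(J)=1,\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{The cell decomposition}

For $I\in\Pi$ with complement $I^c$, and $u\in A$ of weight $\mu$, put $C_I(u)=[I]u-q^{\mu(I^c)}u[I]$.

\begin{lemma}\label{commute}
\emph{(a)} $C_I(u)$ lies in the ideal generated by the $[J]$ with $J<I$.

\emph{(b)} If $h(I)=1$, then $C_{I^*}(u)\equiv(q^{-1}-q)[I]\,\partial u$ modulo the ideal generated by the $[J]$ with $J\not\ge I$.
\end{lemma}

\begin{proof}
For $I=\{1,\dots,m\}$, part (a) follows from (I1). Every other member of $\Pi$ has the form $I^*$ with $h(I)=1$, for some choice of $i$. So it suffices to assume (a) for such an $I$, and to deduce (b) for $I$ and (a) for $I^*$. By \eqref{leibniz},
\[
\partial\,C_I(u)=C_{I^*}(u)+(q-q^{-1})[I]\,\partial u+q^{-1}C_I(\partial u).
\]
Both $\partial\,C_I(u)$ and $C_I(\partial u)$ lie in the ideal generated by the $[J]$ and $\partial[J]$ with $J<I$. By \eqref{order}, each nonzero generator is a minor $[K]$ with $K\not\ge I$ and $K<I^*$. Since also $I<I^*$, both conclusions follow.
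\end{proof}

Let $\Spec_IA$ be the set of primes whose support has least element $I$. The next theorem, like everything so far in Sections~2 and~3, holds for every $q\neq0$.

\begin{theorem}\label{cells}
$\Spec A=\{A_+\}\sqcup\bigsqcup_{I\in\Pi}\Spec_IA$. If $P\in\Spec_IA$, then $[I]$ is normal and regular modulo $P$.
\end{theorem}

\begin{proof}
Let $P\ne A_+$ be prime. If $I$ is minimal in $M(P)$, then $[I]$ is normal modulo $P$ by Lemma~\ref{commute}(a), and hence regular. Suppose that $I$ and $J$ are distinct minimal elements, named so that the smallest index $j$ in their symmetric difference lies in $I$. Then $J-l+j<J$ for every $l\in J\setminus I$. By (I2), $[I][J]\in P$, which contradicts regularity.
\end{proof}

For the rest of this section let $P\in\Spec_IA$, and suppose that $h(I)=1$. Let $Q$ be the ring of fractions of $A/P$. Write $p_J$ and $f_J$ for the images of $[J]$ and $\partial[J]$ in $Q$, and put
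\[
w=p_{I^*}p_I^{-1}=q\,p_I^{-1}p_{I^*}.
\]
Multiply the congruence in Lemma~\ref{commute}(b) on the left by $qp_I^{-1}$ and use part (a). This gives
\begin{equation}\label{key}
w\,p_J-q^{h(J)}p_J\,w=(1-q^2)f_J\qquad(J\in\Pi).
\end{equation}

\begin{lemma}\label{dichotomy}
If $w$ is not a unit of $Q$, then $i+1$ is a loop or $i$ is a coloop of $M(P)$.
\end{lemma}

\begin{proof}
Applying \eqref{key} to the minors with $h=-1$ gives $wf_J=q^{-1}f_Jw$. By induction on $k\ge1$,
\begin{equation}\label{power}
w^kp_J=q^{kh(J)}p_Jw^k+(q^{1-k}-q^{1+k})f_Jw^{k-1}.
\end{equation}
Hence $\{u\in A/P:w^ku=0\text{ for some }k\}$ is a two-sided ideal. It is nonzero, because the nonunit $w$ of the artinian ring $Q$ has a nonzero right annihilator. So it contains a regular element, and $w$ is nilpotent. Take $k\ge1$ least with $w^k=0$. Since $q^{2k}\ne1$, equation \eqref{power} gives $f_Jw^{k-1}=0$ for all $J$. In other words,
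\begin{equation}\label{kill}
p_Kw^{k-1}=0\quad\text{whenever }h(K)=-1.
\end{equation}

Let $L$ be the ideal of $A$ generated by the $[J]$ with $i+1\in J$, and let $N$ be the ideal generated by the $[K]$ with $i\notin K$. By (I2), we can move an occurrence of $i+1$ in a product of minors to the last factor, and likewise an absence of $i$. So the given generators generate $L$ and $N$ as left ideals. It follows that $LN$ is the left ideal generated by the products $[J][K]$ with $i+1\in J$ and $i\notin K$. In such a product, either $h(K)=-1$ already, or (I2) with $j=i+1$ rewrites it in terms of products whose second factor has $h=-1$.

By \eqref{kill}, the image of $LN$ in $A/P$ annihilates $w^{k-1}\ne0$. It therefore contains no regular element, and so is zero. Thus $L\subseteq P$ or $N\subseteq P$.
\end{proof}

\begin{lemma}\label{undo}
If $P$ is an $\ch$-prime and $w$ is a unit of $Q$, then $P=\ker\pi^\circ$, where $\pi:A\to A/P'$ is the quotient map by some $\ch$-prime $P'\in\Spec_{I^*}A$.
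\end{lemma}

\begin{proof}
Put $t=w^{-1}$ and $p'_J=p_J-tf_J$. The action of $\ch$ extends to $Q$, where $t$ has weight $e_i-e_{i+1}$ and $p'_J$ has weight $e_J$. Let $\kappa\in\ch$ be the element that multiplies weight $\mu$ by $q^{h(\mu)}$, and consider the automorphism $\tau(u)=\kappa(tut^{-1})$ of $Q$. By \eqref{key},
\[
\tau(p_J)=p_J-(1-q^2)tf_J,\qquad\tau(f_J)=f_J,\qquad\tau(t)=q^2t,
\]
and so $\tau(p'_J)=p'_J$.

Let $Q_r$ be the $q^{2r}$-eigenspace of $\tau$. These eigenvalues are distinct, so $\bigoplus_rQ_r$ is a $\Z$-graded subring of $Q$. As $p_J=p'_J+tf_J\in Q_0\oplus Q_1$, the ring $A/P$ lies in $\bigoplus_{r\ge0}Q_r$. Projection to $Q_0$ therefore defines an $\ch$-equivariant homomorphism $\pi:A\to Q_0$ with $\pi[J]=p'_J$. Let $P'$ be its kernel and $B\cong A/P'$ its image.

For homogeneous $u\in B$, the equation $\tau(u)=u$ reads $ut=q^{h(u)}tu$. Since $t^rB\subseteq Q_r$, the subring $\sum_rt^rB$ is the ring $B[t^{\pm1}]$ of Lemma~\ref{moves}(a). Also $f_J=\pi(\partial[J])$, so $p_J=\pi^\circ[J]$ and $P=\ker\pi^\circ$.

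The ring $B[t^{\pm1}]$ lies between $A/P$ and $Q$, so it is prime. Two nonzero graded ideals of $B$ with product zero would extend to two nonzero ideals of $B[t^{\pm1}]$ with product zero. Hence $P'$ is prime.

Finally, $p'_I=0$ and $p'_{I^*}=p_{I^*}\ne0$, while $p'_J=0$ for $J\not\ge I$ by \eqref{order}. So $M(P')$ contains $I^*$ and consists of sets strictly above $I$. Thus $I^*$ is minimal in $M(P')$, and it is least by Theorem~\ref{cells}.
\end{proof}

\section{The prime spectrum of the quantum grassmannian}

For $I=\{i_1<\dots<i_m\}$, let $Y(I)$ be the Young diagram with row lengths $n-m+r-i_r$, for $1\le r\le m$. Each Young diagram inside the $m\times(n-m)$ rectangle arises from exactly one $I$. Label the rows by $I$, increasing downwards, and the columns by $I^c$, increasing leftwards. The boxes are then the pairs $(j,l)\in I\times I^c$ with $j<l$.

A \emph{Cauchon diagram}, or Le-diagram, colours the boxes black and white so that, for each black box, the boxes above it are all black or the boxes to its left are all black. We call a row or column \emph{black} if it has no white box. This includes empty rows and columns.

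Suppose that $Y(I)$ is not empty. From now on, $i$ is the largest index below $n$ with $i\in I$ and $i+1\notin I$. The box $(i,i+1)$ is last in both its row and its column, and we call it the \emph{corner}. Removing it and interchanging the labels $i$ and $i+1$ leaves $Y(I^*)$. So a Cauchon diagram $D$ on $Y(I)$ amounts to a Cauchon diagram $D'$ on $Y(I^*)$ together with a colour for the corner. White is always allowed. Black is allowed exactly when column $i$ or row $i+1$ of $D'$ is black.

We define graded homomorphisms $\phi_D:A\to T_D$ recursively. The empty diagram has $I=\{n-m+1,\dots,n\}$. In this case $T_D=\k[y^{\pm1}]$, and $\phi_D$ sends $[I]$ to $y$ and all other minors to $0$. This map comes from specialising $(x_{rj})$ to the matrix $(\,0\mid\operatorname{diag}(y,1,\dots,1))$. For nonempty diagrams, put
\[
(\phi_D,T_D)=\begin{cases}(\phi_{D'}^\circ,\ T_{D'}[t^{\pm1}])&\text{if the corner is white,}\\
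(\phi_{D'}^\bullet,\ T_{D'})&\text{if the corner is black.}\end{cases}
\]
Thus $T_D$ is a quantum torus. It is generated by $y$ and one variable for each white box, together with their inverses, and these commute up to powers of $q$. In particular $P_D=\ker\phi_D$ is an $\ch$-prime. Write $M_D=M(P_D)$.

\begin{example}
Let $(m,n)=(2,4)$ and $I=\{1,3\}$, and colour all three boxes white. The moves occur at $i=2,1,3$ in turn, and they give $[34]\mapsto y$, $[24]\mapsto t_1y$, $[14]\mapsto t_2t_1y$, $[23]\mapsto t_3t_1y$, $[13]\mapsto t_3t_2t_1y$ and $[12]\mapsto0$.
\end{example}

\begin{lemma}\label{construct}
For every Cauchon diagram $D$ on $Y(I)$, the map $\phi_D$ is well defined, and:
\begin{itemize}
\item[\rm(a)] $P_D\in\Spec_IA$;
\item[\rm(b)] row $j$ is black if and only if $j$ is a coloop of $M_D$, and column $l$ is black if and only if $l$ is a loop of $M_D$;
\item[\rm(c)] $\phi_D(A)$ and $T_D$ have the same ring of homogeneous fractions.
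\end{itemize}
\end{lemma}

\begin{proof}
The empty diagram is clear, so assume the lemma for $D'$. If the corner is black, then (b) for $D'$ shows that $i$ is a loop or $i+1$ is a coloop of $M_{D'}$. So $M_{D'}$ has no member with $h=1$, and the black move applies. The new support is
\[
M_D=M_{D'}\cup\{J:h(J)=1,\ J^*\in M_{D'}\}\quad\text{(white)},\qquad
M_D=\{J^*:J\in M_{D'}\}\quad\text{(black)}.
\]
In both cases $I\in M_D$, and no member of $M_D$ has a smaller sum of entries. So $I$ is minimal, and (a) follows from Theorem~\ref{cells}.

A black move merely interchanges the labels $i$ and $i+1$, so it preserves (b) and (c). Consider a white move. Neither side of (b) changes for labels other than $i$ and $i+1$. For these two labels both sides are false, because the corner is white and $I^*\in M_D$. This proves (b). Since $\phi_{D'}[I]=0$, we have
\begin{equation}\label{recover}
t=\phi_D[I]\,(\phi_D[I^*])^{-1},\qquad\phi_{D'}[J]=\phi_D[J]-t\,\phi_D(\partial[J]).
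\end{equation}
So the ring of homogeneous fractions of $\phi_D(A)$ contains $t^{\pm1}$ and $\phi_{D'}(A)$. Its nonzero homogeneous elements are units, so by induction it contains $T_{D'}$. This proves (c).
\end{proof}

\begin{theorem}\label{main}
For each $I\in\Pi$, the map $D\mapsto P_D$ is a bijection from the Cauchon diagrams on $Y(I)$ to the $\ch$-primes in $\Spec_IA$. Hence the $\ch$-primes of $A$ other than $A_+$ are parametrised by the Cauchon diagrams on the Young diagrams inside an $m\times(n-m)$ rectangle.
\end{theorem}

\begin{proof}
We use induction on the size of $Y(I)$. Let $P\in\Spec_IA$ be an $\ch$-prime. If $Y(I)$ is empty, then $A/P$ is a graded quotient of $\k[y]$ in which $y$ is regular. So $A/P=\k[y]$, and $P$ is the prime of the empty diagram. Now let $Y(I)$ be nonempty.

\emph{Surjectivity.} If $w$ is a unit, take $P'$ from Lemma~\ref{undo}. By induction $P'=P_{D'}$ for some $D'$ on $Y(I^*)$. Then $P=P_D$, where $D$ is $D'$ with a white corner added.

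Otherwise, $i+1$ is a loop or $i$ is a coloop of $M(P)$, by Lemma~\ref{dichotomy}. So $M(P)$ has no member with $h=-1$, and the black move gives a surjection $A\to A/P$ with $[J]\mapsto p_{J^*}$. Its kernel $P'$ is an $\ch$-prime with support $\{J^*:J\in M(P)\}$. This support contains $I^*$ and consists of sets strictly above $I$, so $P'\in\Spec_{I^*}A$. By induction $P'=P_{D'}$. Now $i$ is a loop or $i+1$ is a coloop of $M_{D'}$, so Lemma~\ref{construct}(b) allows us to add a black corner to $D'$. The resulting diagram $D$ has $P_D=P$, because the second black move undoes the first.

\emph{Injectivity.} The corner of $D$ is white exactly when $I^*\in M_D$, so $P_D$ determines its colour. The ideal $P_D$ also determines $P_{D'}$. In the white case, read \eqref{recover} in the ring of fractions of $A/P_D$. In the black case, use $\phi_{D'}[J]=\phi_D[J^*]$. By induction, $P_{D'}$ determines $D'$.
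\end{proof}

As in \cite{LLR}, Williams's enumeration of these diagrams \cite[Theorem~4.1]{W} now gives the following count.

\begin{corollary}
The number of $\ch$-primes of $A$ is
\[
1+\sum_{r=0}^{m-1}\binom nr\Big((r-m)^r(m-r+1)^{n-r}-(r-m+1)^r(m-r)^{n-r}\Big).
\]
\end{corollary}

\begin{theorem}\label{complete}
Every prime ideal of $A$ is completely prime.
\end{theorem}

\begin{proof}
Let $P\ne A_+$ be prime. The largest graded ideal inside $P$ is some $P_D$, by Theorem~\ref{main}. Let $G$ be the common ring of homogeneous fractions of $A/P_D$ and $T_D$. The ideal $P/P_D$ has no nonzero homogeneous element, so it is the contraction of a prime $\widetilde P$ of $G$. Hence $A/P$ embeds in the prime ring $T_D/(\widetilde P\cap T_D)$. This ring is a domain: all primes of a quantum affine space or quantum torus are completely prime when its commutation scalars generate a torsionfree group \cite[Theorem~2.1]{GLe}.
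\end{proof}

\section{Normal separation and catenarity}

A ring is \emph{normally separated} if, for all primes $P_1\subsetneq P_2$, some element of $P_2\setminus P_1$ is normal modulo $P_1$. It is \emph{catenary} if any two saturated chains of primes with the same endpoints have the same length. We shall find the separating elements for $\ch$-primes among the minors.

The set $M_D$ is the set of bases among certain vectors $v_1,\dots,v_n\in\mathbb R^m$. To construct them, start from the columns of $(\,0\mid\mathrm{Id})$. For a white move, add a generic multiple of $v_{i+1}$ to $v_i$. For a black move, interchange $v_i$ and $v_{i+1}$.

For $1\le a\le n+1$, list the indices in the order $a,\dots,n,1,\dots,a-1$. Let $J_a=J_a(D)$ consist of those $j$ for which $v_j$ is not in the span of the vectors listed before it. This is the lexicographically first member of $M_D$ for that order. The $J_a$ form the \emph{Grassmann necklace} of $M_D$, and $J_1=J_{n+1}=I$. Note that $J_j=J_{j+1}$ if $j$ is a loop or a coloop. We write $v'_j$ and $J'_a$ for the corresponding data of $D'$.

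\begin{lemma}\label{necklace}
\emph{(a)} If $a\ne i+1$, then $h(J'_a)\le0$ and $J_a=(J'_a)^*$.

\emph{(b)} If the corner is white, then $J_{i+1}=J'_{i+1}$ and $h(J_{i+1})=-1$.

\emph{(c)} The sets $J_a$ determine $D$.
\end{lemma}

\begin{proof}
(a) Since $J'_1=I^*$, the span of $v'_1,\dots,v'_{i-1}$ contains $v'_i$ but not $v'_{i+1}$. Let $U$ be the span of the vectors listed before $v'_i$ in the order starting at $a$. If $a\le i$, then $v'_{i+1}\notin U+\mathbb Rv'_i$. If $a>i+1$, then $v'_i\in U$. So, modulo $U$, the pair $(v'_i,v'_{i+1})$ is independent, or zero, or of the form $(0,v)$ with $v\ne0$. In the first two cases $h(J'_a)=0$, and neither move changes $J'_a$. In the third case $h(J'_a)=-1$, and both moves replace $i+1$ by $i$.

(b) The move adds a multiple of the first vector in the list to the last, which does not change $J'_{i+1}$. As $I^*$ is a basis for $D'$, we have $v'_{i+1}\neq0$, and $v'_i$ is in the span of the other vectors. So $h(J'_{i+1})=-1$.

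(c) The set $J_1$ gives $I$, and hence $i$. The corner is white exactly when $h(J_{i+1})=-1$, since after a black move $M_D$ has no member with $h=-1$. Parts (a) and (b) recover all the $J'_a$, except $J'_{i+1}$ in the black case. In that case, if $i+1\notin J_{i+1}$, then $i$ is a loop of $M_{D'}$ and $J'_{i+1}=J'_i$. Otherwise $i+1$ is a coloop of $M_{D'}$ and $J'_{i+1}=J'_{i+2}$. Now use induction.
\end{proof}

\begin{lemma}\label{normal}
Each $[J_a(D)]$ is normal modulo $P_D$.
\end{lemma}

\begin{proof}
Put $J=J_a$, $J'=J'_a$, $p=\phi_D[J]$ and $p'=\phi_{D'}[J']$. Let $\deg\mu=(\mu_1+\dots+\mu_n)/m$. We show by induction that, for some integer $c$, every $u\in\phi_D(A)$ of weight $\mu$ satisfies
\begin{equation}\label{character}
pu=q^{\chi(\mu)}up,\qquad\text{where }\ \chi(\mu)=c\deg\mu-\mu(J)-2(\mu_1+\dots+\mu_{a-1}).
\end{equation}
For the empty diagram, choose $c$ so that $\chi(e_J)=0$.

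Suppose that the corner is black. For $a\ne i+1$, the statement is that for $D'$ with $i$ and $i+1$ interchanged. Let $a=i+1$. If $i+1$ is a loop of $M_D$, then $J_a=J_{a+1}$ and $\mu_{i+1}=0$ for all nonzero $u$. Otherwise $i$ is a coloop, so $J_a=J_{a-1}$ and $\mu_i=\deg\mu$. Either way, \eqref{character} follows from a case already treated, after adjusting $c$.

Suppose that the corner is white. We keep the same $c$, and it suffices to check \eqref{character} for $u\in\phi_{D'}(A)$ and for $u=t$. For $u=t$, the required exponent is $-h(J)$ if $a\ne i+1$, and $-h(J)-2$ if $a=i+1$. By Lemma~\ref{necklace} there are two cases.

If $J=J'$, then $p=p'$, so \eqref{character} holds on $\phi_{D'}(A)$. Also $pt=q^{h(J)}tp$. This is the required exponent, since $h(J)=0$ for $a\ne i+1$ and $h(J)=-1$ for $a=i+1$.

If $J\ne J'$, then $a\ne i+1$, $h(J)=1$ and $J^*=J'$. As $J$ precedes $J'$ lexicographically, $J\notin M_{D'}$, and so $p=tp'$. Hence $pt=q^{-1}tp$, as required. For $u\in\phi_{D'}(A)$, the factor $t$ lowers the exponent by $h(\mu)=\mu(J)-\mu(J')$, again as required.
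\end{proof}

\begin{theorem}\label{catenary}
If $P_1\subsetneq P_2$ are $\ch$-primes of $A$, then some minor in $P_2\setminus P_1$ is normal modulo $P_1$. The algebra $A$ is normally separated and catenary.
\end{theorem}

\begin{proof}
Write $P_1=P_D$. By Lemma~\ref{normal}, it suffices to show that $P_2$ contains some $[J_a(D)]$. If it does not, then $P_2\neq A_+$, so $P_2=P_E$ for a Cauchon diagram $E$. The subset $M_E$ of $M_D$ contains every $J_a(D)$, so $J_a(E)=J_a(D)$ for all $a$. Lemma~\ref{necklace}(c) gives $E=D$, a contradiction.

The remaining assertions follow, as in \cite{LLR}, from two general theorems. First, a noetherian $\Z^n$-graded ring is normally separated if each proper inclusion of graded primes is separated in this way by a homogeneous element \cite[Section~4 and Theorem~5.3]{Go}. Second, a normally separated, noetherian, connected $\mathbb N$-graded algebra is catenary if each of its nonsimple $\mathbb N$-graded prime factors has a nonzero homogeneous normal element of positive degree \cite[Theorem~0.1]{YZ}. With the minors placed in degree one, Theorem~\ref{cells} supplies these elements.
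\end{proof}

\section{Concluding remark}

The supports $M_D$ do not depend on $\k$ or $q$, and by Lemma~\ref{necklace}(c) they are distinct. So an $\ch$-prime is determined by the minors that it contains, a fact also obtained in \cite{LLN}. The real vectors of Section~5 are produced by the same kind of column operations that parametrise totally nonnegative cells \cite{Lam,Kar}. This helps to explain why the same diagrams occur in both subjects, as was observed in \cite{LLR}. We have not needed the identification of quantum Schubert cells with partition subalgebras, and we have not compared our labelling of the $\ch$-primes with the one that \cite{LLR} derives from it.

\end{document}
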